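\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the Lamperti--Kiu representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaumont, Pant\'i and Rivero [\emph{Bernoulli} \textbf{19} (2013) 2494--2523]
showed that a real-valued self-similar Markov process killed at zero is a time
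change of a process glued together from exponentials of L\'evy processes. We
give a short, self-contained proof in which the given path is never cut at its
changes of sign. After the time change, the law is encoded by a semigroup of
$2\times2$ matrices, and L\'evy's continuity theorem extracts all the
ingredients of the representation from its derivative at time zero. Lamperti's
theorem for positive processes is not used, and comes out as a special case.

\medskip\noindent
\emph{Keywords:} Lamperti--Kiu representation; L\'evy processes; matrix
exponent; self-similar Markov processes.
\end{abstract}

\section{Introduction}

Self-similar processes go back to Lamperti \cite{L62}, who identified them as
the possible scaling limits of stochastic processes. Ten years later he proved
in \cite{L72} that a positive self-similar Markov process, stopped at zero,
becomes the exponential of a possibly killed L\'evy process after a change of
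clock. This note concerns the real-valued form of that result.

As in \cite{CPR}, processes are killed when they hit zero. So let $\Omega$ be
the set of right-continuous paths $w\colon[0,\infty)\to\R$ which stay at $0$
from time $T=\inf\{t\ge0: w_t=0\}$ on. We write $X$ for the coordinate process,
$(\cF_t)$ for its natural filtration and $\theta_t$ for the shifts. By
convention $\inf\varnothing=\infty$, $X_\infty=0$ and $\theta_\infty w\equiv0$.
Stopping times and the strong Markov property refer to $(\cF_{t+})$. We put
$\R^*=\R\setminus\{0\}$.

\begin{definition}
A Markov family $(\PP_x)_{x\in\R}$ on $\Omega$ \emph{scales with index}
$\gamma\in\R$ if, for all $c>0$ and $x\in\R$, the map
\[
D^\gamma_c w=(c\,w_{c^{-\gamma}t},\ t\ge0)
\]
carries $\PP_x$ to $\PP_{cx}$. It is a \emph{real-valued self-similar Markov
process of index} $\alpha>0$ if it scales with index $\alpha$, is strong Markov
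and has c\`adl\`ag paths. It is a \emph{Lamperti--Kiu process} if it scales
with index $0$ and, for $x\ne0$, is a c\`adl\`ag Feller process with values
in $\R^*$.
\end{definition}

Scaling with index $0$ is the multiplicative invariance of Kiu \cite{Kiu}, who
showed that Lamperti's time change produces it in any dimension. Chybiryakov
\cite{Chy} described the time-changed process when $X$ is real-valued and
symmetric. Chaumont, Pant\'i and Rivero \cite[Theorem~6]{CPR} removed the
symmetry assumption. Their proof cuts the path of $X$ at its changes of sign.
It shows that these times converge to $T$ and that the rescaled pieces and the
jumps between them are independent. It then applies Lamperti's theorem to each
piece and reassembles the clocks.

Kuznetsov, Kyprianou, Pardo and Watson \cite{KKPW} restated the result in terms
of Markov additive processes; see Dereich, D\"oring and Kyprianou \cite{DDK}
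for the version with killing. The shortest route we know of in the literature
is that of Alili, Chaumont, Graczyk and \.Zak \cite{ACGZ}, extended by
Siri-J\'egousse and Wences \cite{SW}. There, the general theory of time changes
of standard processes turns $X$ into a Markov additive process. To reach the
explicit form of \cite{CPR}, one must still quote the theorem that decomposes
the paths of such a process at its changes of phase, see Asmussen
\cite[Section~XI.2a]{Asm} and Ivanovs \cite[Proposition~2.5]{Iva}.

Our proof replaces the path decomposition by a comparison of two matrices. A
Markov family which scales with index $0$ is determined by a $2\times2$ matrix
function $F$. By L\'evy's continuity theorem, the diagonal entries of $F$ are
exponents of killed L\'evy processes and the other two are Fourier transforms
of finite measures. The glued processes realize every such $F$, so there are no
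other families. We therefore never have to prove, for the given process, that
the pieces and jumps are independent, that the durations are exponential, or
that the changes of sign do not accumulate. These facts hold by construction
for the glued process and are inherited from it. The argument needs neither
quasi-left-continuity nor any assumption on the changes of sign, and it quotes
only the textbook facts listed at the start of Section~\ref{sec:proofs}.

The tools are classical, and our contribution is the short proof obtained by
combining them in this order. The matrix exponent is standard for Markov
additive processes \cite{Asm,KKPW}, where it is usually computed from the path
decomposition. To our recollection, the idea of starting instead from the
matrix of transforms goes back to Neveu \cite{Nev} and to Fukushima and Hitsuda
\cite{FH}, and Proposition~\ref{prop:exponent} should be credited to that line
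of work. Proposition~\ref{prop:clock} is a special case of Volkonskii's time
change theorem \cite{Vol}, which we prove directly. Treating multiplicative
invariance as self-similarity of index $0$ follows \cite{ACGZ,SW}.

Section~\ref{sec:main} introduces the time change, the matrix exponent and the
glued process, and states the theorem. All proofs are in
Section~\ref{sec:proofs}. In Section~\ref{sec:examples} we recover the
representations of Lamperti and Chybiryakov.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Time changes and matrix exponents}

For $\beta\in\R$ and $s,t\in[0,\infty]$, set
\[
A_s=\int_0^{s\wedge T}|X_u|^\beta\,\dd u,\qquad
\tau_t=\inf\{s: A_s>t\},\qquad
(\Gamma_\beta X)_t=X_{\tau_t}.
\]
The integrand is bounded just after each $s<T$, so $A$ is continuous as a map
into $[0,\infty]$. Let $S=\inf\{s: A_s=A_\infty\}$. Then $S\le T$, with
equality if $A$ is finite on $[0,\infty)$. The function $A$ is an increasing
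homeomorphism from $[0,S)$ onto $[0,A_\infty)$. The function $\tau$ is its
inverse on $[0,A_\infty)$ and is infinite afterwards. Thus $\Gamma_\beta X$ is
a path in $\Omega$ which runs through the values $X_s$, $s<S$, and is absorbed
at time $A_\infty$. One statement covers both directions of the time change.

\begin{proposition}\label{prop:clock}
If a strong Markov family scales with index $\gamma$, then its image under
$\Gamma_\beta$ is a strong Markov family which scales with index
$\gamma+\beta$.
\end{proposition}

The letters $j,k$ will denote signs $\pm1$, abbreviated to $\pm$ in
superscripts. By \emph{characteristics} we mean the choice, for each sign $j$,
of
\begin{itemize}
\item the exponent $\psi^j$ of a real L\'evy process $\xi^j$, so that
$\bE[\e^{\ii\lambda\xi^j_t}]=\e^{t\psi^j(\lambda)}$;
\item a rate $q^j\ge0$;
\item the law of a random variable $V^j$ with values in $(-\infty,0]$.
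\end{itemize}
To these we attach the matrix function
\begin{equation}\label{eq:F}
F=\begin{pmatrix}\psi^+-q^+& q^+G^+\\ q^-G^-&\psi^--q^-\end{pmatrix},
\qquad G^j(\lambda)=\bE\bigl[|V^j|^{\ii\lambda};\,V^j<0\bigr],\quad
\lambda\in\R .
\end{equation}
For a Markov family which scales with index $0$, let $M_t(\lambda)$ be the
$2\times2$ matrix with entries
\[
M^{jk}_t(\lambda)=\EE_j\bigl[|X_t|^{\ii\lambda};\,\sgn X_t=k\bigr].
\]

\begin{proposition}\label{prop:exponent}
For every Markov family which scales with index $0$, there are characteristics
such that $M_t(\lambda)=\e^{tF(\lambda)}$ with $F$ as in \eqref{eq:F}. The
function $F$, called the exponent of the family, determines the family.
\end{proposition}

\subsection{Construction of Lamperti--Kiu processes}

Fix characteristics. A \emph{block of type $j$} is a triple $(\xi,\zeta,V)$
with independent components, where $\xi$ and $V$ are copies of $\xi^j$ and
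$V^j$, and $\zeta$ is exponential with rate $q^j$ (infinite if $q^j=0$). For
$x\ne0$, take independent blocks $b_n=(\xi_n,\zeta_n,V_n)$, $n\ge0$, with $b_n$
of type $(-1)^n\sgn x$. The times $T_n=\zeta_0+\dots+\zeta_{n-1}$ tend to
infinity a.s., so the formula
\begin{equation}\label{eq:Y}
Y^{(x)}_t=x\,\e^{\xi_n(t-T_n)}\prod_{m<n}V_m\e^{\xi_m(\zeta_m)},
\qquad T_n\le t<T_{n+1},
\end{equation}
defines a c\`adl\`ag path in $\Omega$. We put $Y^{(0)}\equiv0$.

\begin{proposition}\label{prop:glue}
The processes $Y^{(x)}$ form a Markov family which scales with index $0$. Its
exponent is the matrix \eqref{eq:F} of the chosen characteristics.
\end{proposition}

Write $H_1=\inf\{t>0: X_tX_{t-}<0\}$ for the first change of sign. We can now
state the representation.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[\rm(i)] For any characteristics, the family $(Y^{(x)})$ scales with index
$0$ and is Feller on $\R^*$, with $0$ as cemetery. In particular it is a
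Lamperti--Kiu process if $V^\pm<0$ a.s. Let $R$ be a finite stopping time.
Given the past up to $R$, on the event $\{\sgn Y^{(x)}_R=j\}$, the process
$(Y^{(x)}_{R+s}/Y^{(x)}_R,\ s\ge0)$ has the law of $Y^{(j)}/j$.

\item[\rm(ii)] Let $(\PP_x)$ be a real-valued self-similar Markov process of
index $\alpha>0$. There are characteristics, not depending on $x$, such that
$\Gamma_{-\alpha}X$ under $\PP_x$ has the law of $Y^{(x)}$. On an enlarged
probability space, the blocks can be chosen so that the two processes coincide
a.s. If $\PP_x(H_1<\infty)=1$ for all $x\neq0$, one can take $V^\pm<0$. Every
Lamperti--Kiu process is also of the form \eqref{eq:Y} with $V^\pm<0$.

\item[\rm(iii)] For any characteristics and any $\alpha>0$, the processes
$\Gamma_\alpha Y^{(x)}$ form a real-valued self-similar Markov process of index
$\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~6 of \cite{CPR} is the case $V^\pm=-\e^{U^\pm}$ with $U^\pm$ real.
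Indeed, \eqref{eq:Y} is then the process $x\exp\{\mathcal E^{(x)}_t\}$ of that
paper, so that $Y^{(j)}/j=\exp\{\mathcal E^{(j)}\}$. The time changes written
there as $\nu^{(x)}(t)$ and $\tau(t|x|^{-\alpha})$ are those of
$\Gamma_{-\alpha}$ and $\Gamma_\alpha$. The extra value $V^j=0$ accounts for a
jump to zero.
\end{remark}

The proof of the theorem does not use the next statement. It confirms that the
time change in (ii) loses no part of the path.

\begin{proposition}\label{prop:inverse}
In the setting of Theorem~\ref{thm:main}{\rm(ii)}, let $Y=\Gamma_{-\alpha}X$.
Then $X=\Gamma_\alpha Y$ and $T=\int_0^\infty|Y_u|^\alpha\,\dd u$ a.s. If
$\PP_j(H_1<\infty)=1$, then $q^j>0$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

We use the following standard facts.
\begin{enumerate}
\item[(a)] A continuous semigroup $(M_t)_{t\ge0}$ of complex matrices with
$M_0=\Id$ has the form $\e^{tF}$ \cite[Section~I.2]{EN}.
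\item[(b)] If Fourier transforms of finite measures on $\R$ converge pointwise
to a continuous function, then the limit is the Fourier transform of a finite
measure (L\'evy's continuity theorem).
\item[(c)] If $\psi$ is continuous, $\psi(0)=0$ and $\e^{t\psi}$ is a
characteristic function for every $t>0$, then $\psi$ is the exponent of a
L\'evy process \cite[Sections~7 and~11]{Sato}.
\item[(d)] A c\`adl\`ag Feller process is strong Markov
\cite[Theorem~III.3.1]{RY}.
\item[(e)] If $\eta'$ has the law of $\eta$, and $b$ is a random element of a
Borel space defined together with $\eta$, then on an extension of the space of
$\eta'$ there is $b'$ such that $(\eta',b')$ has the law of $(\eta,b)$
\cite[Theorem~6.10]{Kal}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:clock}]
Write $\Gamma=\Gamma_\beta$. We have
$A_s\circ D^\gamma_c=c^{\gamma+\beta}A_{c^{-\gamma}s}$, and
$A_{\tau_t+s}=t+A_s\circ\theta_{\tau_t}$ when $\tau_t<\infty$. Taking inverses
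gives the pathwise identities
\begin{equation}\label{eq:commute}
\Gamma D^\gamma_c=D^{\gamma+\beta}_c\,\Gamma,\qquad
\theta_t\,\Gamma=\Gamma\,\theta_{\tau_t}.
\end{equation}
(If $\tau_t=\infty$, both sides of the second give the zero path.) The first
identity yields the scaling property.

Let $R$ be a stopping time, let $B\in\cF_{R+}$, and put
$\rho=\tau_{R\circ\Gamma}$. Since $\tau_t<s$ if and only if $t<A_s$,
\[
\Gamma^{-1}B\cap\{\rho<s\}
=\bigcup_{r\in\mathbb Q_+}\Gamma^{-1}\bigl(B\cap\{R<r\}\bigr)\cap\{r<A_s\}.
\]
This event lies in $\cF_s$, because on $\{r<A_s\}$ the path $\Gamma X$ up to
time $r$ is a measurable function of $X$ up to time $s$. Hence $\rho$ is a
stopping time and $\Gamma^{-1}B\in\cF_{\rho+}$. For bounded measurable $f$ on
$\Omega$, \eqref{eq:commute} and the strong Markov property at $\rho$ give
\[
\EE_x\bigl[(f\circ\theta_R)(\Gamma X);\Gamma^{-1}B\bigr]
=\EE_x\bigl[f(\Gamma\theta_\rho X);\Gamma^{-1}B\bigr]
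=\EE_x\bigl[\EE_{X_\rho}[f(\Gamma X)];\Gamma^{-1}B\bigr].
\]
As $X_\rho=X_R\circ\Gamma$, this is the strong Markov property of the image
family.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exponent}]
The entry $M^{jk}_t$ is the Fourier transform of the measure
\[
\mu^{jk}_t(\dd z)=\PP_j(\log|X_t|\in\dd z,\ \sgn X_t=k).
\]
So $M_t$ determines the law of $X_t$ under $\PP_{\pm1}$, the missing mass being
at $0$. By scaling it determines the transition function, and hence the family.

For $y\ne0$, scaling gives
$\EE_y[|X_s|^{\ii\lambda};\sgn X_s=k]=|y|^{\ii\lambda}M_s^{\sgn y,\,k}(\lambda)$.
The Markov property therefore reads $M_{t+s}=M_tM_s$. This semigroup is
bounded, and it is continuous at $t=0$ because paths are right-continuous, so
it is continuous. By (a), $M_t(\lambda)=\e^{tF(\lambda)}$ for some matrix
$F(\lambda)$, and then
\[
F(\lambda)=\lim_{n\to\infty}n\bigl(M_{1/n}(\lambda)-\Id\bigr),\qquad
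\Id-F(\lambda)=\Bigl(\int_0^\infty\e^{-t}M_t(\lambda)\,\dd t\Bigr)^{-1}.
\]
The second formula and dominated convergence show that $F$ is continuous. Put
$q^j=-F^{jj}(0)$ and $\psi^j=F^{jj}+q^j$. The first formula gives
\[
\psi^j(\lambda)=\lim_{n\to\infty}\int(\e^{\ii\lambda z}-1)\,n\mu^{jj}_{1/n}(\dd z),
\qquad
F^{j,-j}(\lambda)=\lim_{n\to\infty}\int\e^{\ii\lambda z}\,n\mu^{j,-j}_{1/n}(\dd z).
\]
Thus each $\e^{t\psi^j}$ is a continuous limit of compound Poisson
characteristic functions. By (b) and (c), $\psi^j$ is the exponent of a L\'evy
process. By (b) again, $F^{j,-j}$ is the Fourier transform of a finite measure
$\pi^j$.

The rows of $M_t(0)$ sum to at most $1$, so those of $F(0)$ sum to at most $0$.
This says that $\pi^j(\R)\le q^j$. If $q^j>0$, let $V^j$ equal $-\e^z$ with
probability $\pi^j(\dd z)/q^j$, and $0$ with the remaining probability. If
$q^j=0$, take $V^j=-1$. In both cases $F^{j,-j}=q^jG^j$, so $F$ has the form
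\eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
Write \eqref{eq:Y} as $Y^{(x)}=x\,\Phi(b_0,b_1,\dots)$. The law of the blocks
depends only on $\sgn x$, which gives the scaling property.

Fix $t$ and $n$. On $\{T_n\le t<T_{n+1}\}$, put $r=t-T_n$. Then
\[
Y^{(x)}_{t+\cdot}=Y^{(x)}_t\,\Phi(b'_n,b_{n+1},\dots),\qquad
b_n'=\bigl(\xi_n(r+\cdot)-\xi_n(r),\ \zeta_n-r,\ V_n\bigr).
\]
Condition first on $b_0,\dots,b_{n-1}$, with $T_n\le t$, which makes $r$ a
constant. Condition further on $\zeta_n>r$ and on $\xi_n$ restricted to
$[0,r]$. This fixes $Y^{(x)}$ on $[0,t]$. Since $\xi_n$ has stationary
independent increments and $\zeta_n$ has no memory, $(b'_n,b_{n+1},\dots)$ has
conditionally the law of $(b_n,b_{n+1},\dots)$. If $y=Y^{(x)}_t$ is not zero,
its sign is the type of $b_n$. So $Y^{(x)}_{t+\cdot}$ has conditionally the law
of $Y^{(y)}$, and this also holds for $y=0$. The Markov property follows.

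To find the exponent, take $x=j$, fix $\lambda$ and let $t\downarrow0$. We have
$\bP(T_2\le t)\le q^+q^-t^2$. The events $\{t<T_1\}$ and $\{T_1\le t<T_2\}$
give, respectively,
\begin{align*}
M^{jj}_t&=\e^{-q^jt}\,\e^{t\psi^j}+O(t^2)=1+t(\psi^j-q^j)+O(t^2),\\
M^{j,-j}_t&=G^j\,\bE\bigl[\e^{\zeta_0\psi^j+(t-\zeta_0)\psi^{-j}};\,
T_1\le t<T_2\bigr]+O(t^2)=t\,q^jG^j+O(t^2).
\end{align*}
The derivative of $M_t$ at $t=0$ is therefore \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The Markov and scaling properties are in Proposition~\ref{prop:glue}. Let
$f\in C_0(\R^*)$, that is, let $f$ be continuous on $\R$ and vanish at $0$ and
at infinity. Then
\[
\bE[f(Y^{(x)}_t)]=\bE[f(|x|\,Y^{(\sgn x)}_t)].
\]
By dominated convergence, this function of $x$ belongs to $C_0(\R^*)$ and tends
pointwise to $f$ as $t\downarrow0$. So the family is Feller, and it is strong
Markov by (d). The statement about $R$ follows, because $Y^{(y)}/y$ has the law
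of $Y^{(j)}/j$ when $\sgn y=j$.

\smallskip
(ii) By Proposition~\ref{prop:clock}, $\Gamma_{-\alpha}X$ is a Markov family
which scales with index $0$. So is any Lamperti--Kiu process. Given such a
family, take the characteristics provided by Proposition~\ref{prop:exponent}.
By Proposition~\ref{prop:glue}, the family $(Y^{(x)})$ built from them has the
same exponent, and hence the same law. Fact (e) then provides blocks for which
\eqref{eq:Y} holds a.s.\ at all rational times, and so at all times by
right-continuity.

If $q^j=0$, we chose $V^j=-1$. Suppose that $q^j>0$ and $\bP(V^j=0)>0$. Then,
with positive probability, $Y^{(j)}$ hits zero without having changed sign. A
Lamperti--Kiu process cannot do this. If $\Gamma_{-\alpha}X$ does it, then
$A_\infty<\infty$, so $S=T$ and $\Gamma_{-\alpha}X$ runs through all the values
$X_s$, $s<T$. On this event $H_1=\infty$, which is excluded when
$\PP_j(H_1<\infty)=1$. Hence $V^\pm<0$ a.s.\ in both cases.

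\smallskip
(iii) By (i) and Proposition~\ref{prop:clock}, the family
$(\Gamma_\alpha Y^{(x)})$ is strong Markov and scales with index $\alpha$. Its
paths are right-continuous and inherit left limits from $Y^{(x)}$, except
possibly at the absorption time $J^{(x)}=\int_0^\infty|Y^{(x)}_u|^\alpha\,\dd u$.
It is enough to show that $Y^{(x)}_t\to0$ a.s.\ on $\{J^{(x)}<\infty\}$.

Let $\varepsilon,\delta>0$ and
$\rho_n=\inf\{t\ge n:|Y^{(x)}_t|>\varepsilon\}$. Since
$|Y^{(x)}_{\rho_n}|\ge\varepsilon$ when $\rho_n<\infty$, part (i) gives
\[
\bP\Bigl(\rho_n<\infty,\ \int_{\rho_n}^\infty|Y^{(x)}_u|^\alpha\,\dd u\le\delta\Bigr)
\le\max_{j}\bP\bigl(\varepsilon^\alpha J^{(j)}\le\delta\bigr).
\]
On $E=\{J^{(x)}<\infty,\ \limsup_{t\to\infty}|Y^{(x)}_t|>\varepsilon\}$, the
event on the left occurs for all large $n$. By Fatou's lemma, $\bP(E)$ is at
most the right-hand side. Since $J^{(j)}>0$, letting $\delta\downarrow0$ gives
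$\bP(E)=0$.
\end{proof}

\begin{remark}
Part (ii) needs only the simple Markov property of $\Gamma_{-\alpha}X$, and so
uses the strong Markov property of $X$ only at the times $\tau_t$. These are
stopping times of $(\cF_s)$ itself, because
$\{\tau_t\le s\}=\{A_s>t\}\cup\{A_s=t,\,X_s\ne0\}$. It therefore makes no
difference whether the hypothesis on $X$ refers to $(\cF_s)$ or to
$(\cF_{s+})$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:inverse}]
Take $\beta=-\alpha$ and put $Z=|X_S|$, so that $Z>0$ exactly when $S<T$. On
that event $A_S=\infty$, which forces $X_{S-}=0$. As $\tau_n$ increases
strictly to $S$, we get $X_{\tau_n}\to0$ there. Moreover,
$Z=Z\circ\theta_{\tau_n}$ on $\{\tau_n<\infty\}$, and $Z\circ D^\alpha_c=cZ$.
The strong Markov and scaling properties give
\[
\PP_x\bigl(Z>\varepsilon,\ |X_{\tau_n}|\le\delta\bigr)
\le\max_j\PP_j(Z>\varepsilon/\delta).
\]
Letting $n\to\infty$ and then $\delta\downarrow0$ shows that
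$\PP_x(Z>\varepsilon)=0$. Hence $S=T$ a.s.

For $s<T$, the substitution $u=A_v$ now gives
$\int_0^{A_s}|Y_u|^\alpha\,\dd u=s$, while $Y_{A_s}=X_s$. Letting $s\uparrow T$
gives the formula for $T$, and $\Gamma_\alpha Y=X$ follows. Finally, if
$q^j=0$, then under $\PP_j$ the process $Y$ never changes sign, and neither
does $X$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Positive processes}

Let $X$ be a positive self-similar Markov process absorbed at zero. Extend it
to negative starting points by letting $\PP_{-x}$ be the law of $-X$ under
$\PP_x$. The matrices $M_t$ of $\Gamma_{-\alpha}X$ are then diagonal, so
$q^+G^+=0$. This means that $q^+=0$ or $V^+=0$ a.s. For $x>0$, formula
\eqref{eq:Y} reduces to
\[
Y^{(x)}_t=x\,\e^{\xi_0(t)}\,\mathbf 1_{\{t<\zeta_0\}}.
\]
Together with Proposition~\ref{prop:inverse}, this is Lamperti's representation
\cite{L72}.

\subsection{Symmetric processes}

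Suppose that $-X$ under $\PP_x$ has law $\PP_{-x}$ for all $x$. Then
$F^{++}=F^{--}$ and $F^{+-}=F^{-+}$, so the blocks can be taken identically
distributed. The times $T_n$, $n\ge1$, are the jump times of a Poisson process
$N$. Given $N$ and $(V_m)$, the pieces $\xi_n$ are independent copies of one
L\'evy process, joined at fixed times. They therefore form a single L\'evy
process $\xi$, independent of $N$ and $(V_m)$, and
\[
Y^{(x)}_t=x\,\e^{\xi_t}\prod_{m<N_t}V_m .
\]
When $V_m<0$, this is the multiplicative L\'evy process of Chybiryakov
\cite{Chy}.

\end{document}
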